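# Polymer heat transport enhancement without bound: the case of slender Rayleigh–Taylor convection

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove, for the three-dimensional Boussinesq–Oldroyd-B equations, that an arbitrarily dilute polymer additive can multiply the heat transport of a Rayleigh–Taylor layer, and the rate at which it widens, by an arbitrarily large factor. The comparison is with the pure solvent started from the same initial condition. For slender laminar plumes at large Prandtl number, the mean Nusselt number is multiplied by $1/(1-El)$, where $El<1$ is the ratio of elastic to kinetic energy. For $El\ge1$ the saturation mechanism of the Newtonian flow is removed altogether.

---

Long flexible molecules can change the momentum transport of a flow far more than they change its viscosity [1]. How much they can change its heat transport is less well understood. Boffetta, Mazzino, Musacchio and Vozella [2] simulated Rayleigh–Taylor (RT) turbulence and found that polymers raise the Nusselt number by about 50% and the width of the mixing layer by about 30%. They attributed both effects to more coherent plumes [2,3]. Enhancement was also found in simulations of homogeneous convection [4], whereas an experiment in a closed cell found a reduction [5]. The largest value known to us is about 1100%, in recent simulations of two-dimensional sheared convection [6].

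These findings are numerical or experimental. Linear theory does not account for them, because the viscoelastic RT growth rate only approaches that of the solvent from below [7]. Multiple-scale theory has shown that polymers can stabilize the isothermal Kolmogorov flow and reduce its drag [8]. We know of no proof that polymers increase a convective heat flux above that of the solvent.

In this Letter we give such a proof, and show that the enhancement has no upper limit. We consider a narrow column at large Prandtl number, with a temperature gradient slightly above the convective threshold. The time-averaged Nusselt numbers of the viscoelastic (VE) and Newtonian (N) fluids then obey the asymptotically exact law

$$
\frac{Nu_{VE}}{Nu_N}=\frac1{1-El},\qquad El=\nu\eta\tau_pk^2<1 . \tag{1}
$$

Here $\nu$ is the solvent viscosity, $\nu\eta$ the polymer viscosity, $\tau_p$ the relaxation time and $k$ the wavenumber of the plumes. Thus $El=1/3$ gives 50%, and $El=0.99$ gives a factor of 100. The flows are laminar, so (1) is not a claim about the turbulent regime of Ref. [2].

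The mechanism is as follows. Straight plumes, or elevator modes, grow exponentially [9]. The Reynolds stress of tilted plumes drives a mean shear, which tilts them further and limits the heat flux [10]. Polymers put the streamlines under tension [11], and this tension opposes the Reynolds stress, as the Maxwell stress does in magnetohydrodynamics [12]. We show that it cancels exactly the fraction $El$, and that no other mechanism limits the plumes in the regime considered.

We start from the model of Ref. [2],

$$
\begin{aligned}
\partial_t\mathbf u+\mathbf u\cdot\nabla\mathbf u&=-\nabla p+\nu\Delta\mathbf u+\beta gT\mathbf e_z+\frac{2\nu\eta}{\tau_p}\nabla\cdot\sigma,\\
\partial_tT+\mathbf u\cdot\nabla T&=\kappa\Delta T,\\
\partial_t\sigma+\mathbf u\cdot\nabla\sigma&=M\sigma+\sigma M^T-\frac2{\tau_p}(\sigma-\mathbb I),
\end{aligned}\tag{2}
$$

where $\mathbf u=(u_x,u_y,w)$ is incompressible, $M_{ij}=\partial_ju_i$, and $\sigma$ is the conformation tensor. The horizontal periods are $L_x=2\pi/k$ and $L_y<L_x$. The only external result we need is the standard one that $H^3$ solutions exist locally, are unique, and continue as long as their $H^3$ norm stays finite [13].

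We first treat the bulk of the layer, where $T=-Gz+\theta$ and the fields $\mathbf u,\theta,\sigma$ have vertical period $L_z=L_x/\varepsilon$. A finite layer is treated at the end. With $1/k$, $1/(\kappa k^2)$ and $G/k$ as units of length, time and temperature,

$$
\begin{aligned}
\delta(\partial_t\mathbf u+\mathbf u\cdot\nabla\mathbf u)&=-\nabla p+\Delta\mathbf u+R\theta\mathbf e_z+(\eta/\lambda)\nabla\cdot\sigma,\\
\partial_t\theta+\mathbf u\cdot\nabla\theta&=\Delta\theta+w,\\
\partial_t\sigma+\mathbf u\cdot\nabla\sigma&=M\sigma+\sigma M^T-(\sigma-\mathbb I)/\lambda,
\end{aligned}\tag{3}
$$

where $\delta=1/Pr=\kappa/\nu$, $R=\beta gG/(\nu\kappa k^4)$ and $\lambda=\kappa k^2\tau_p/2$. Brackets denote volume averages and overbars horizontal averages. As in Ref. [2], the Nusselt number is the convective flux in units of the conductive flux, $Nu=\langle w\theta\rangle$.

The regime is

$$
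\delta=\varepsilon^2\delta_0,\qquad \eta=\varepsilon^2\eta_0,\qquad R=1+\varepsilon^2r,\qquad\varepsilon\to0,
$$

with $\delta_0,\lambda>0$ and $0\le\eta_0<r$ fixed. The solvent is the case $\eta_0=0$. The number $El=2\eta_0\lambda/\delta_0$ can take any nonnegative value although $\eta\to0$. We write

$$
Z=\varepsilon z,\qquad s=\varepsilon^2t,\qquad r_e=r-\eta_0,\qquad\gamma=\delta_0(1-El).
$$

Both fluids start from $\mathbf u=0$, $\sigma=\mathbb I$ and

$$
\theta=a_0\sin[x+\phi_0(Z)]+\varepsilon\Theta_0(Z)+\varepsilon^2\xi . \tag{4}
$$

The amplitude $a_0>0$ and the smooth $2\pi$-periodic displacement $\phi_0$ are arbitrary. The ripple $\Theta_0$ has zero mean and satisfies $\Theta_0'=3(\langle\phi_0'^2\rangle-\phi_0'^2)$. The noise $\xi$ is any three-dimensional field with zero mean and $\|\xi\|_3=O(1)$. Throughout, $\|\cdot\|_i$ is the $H^i$ norm defined with volume averages.

Our main result is the following. *For every $S>0$ and all sufficiently small $\varepsilon$, the solution of (3)–(4) exists up to $t=S/\varepsilon^2$, and uniformly on this interval*

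$$
Nu(t)=(1-e^{-t/\delta})\,N(\varepsilon^2t)+O(\varepsilon), \tag{5}
$$

*where $N(s)$ and $\phi(Z,s)$ solve*

$$
\partial_s\phi=3\partial_Z^2\phi+\gamma N(\phi-\langle\phi\rangle),\qquad
\frac{dN}{ds}=2N\left(r_e-3\langle q^2\rangle\right), \tag{6}
$$

*with $q=\partial_Z\phi$, $\phi(Z,0)=\phi_0$ and $N(0)=a_0^2/2$.* No smallness is required of $N$.

Before proving (5) we deduce (1). The Fourier coefficients of $\phi$ are

$$
\hat\phi_p(s)=\hat\phi_p(0)\exp\Big(-3p^2s+\gamma\int_0^sN\Big),\qquad p\neq0,
$$

and $0<N\le N(0)e^{2r_es}$, so (6) has a global smooth solution. Suppose that $\phi_0$ is not constant, and let $j\ge1$ be its lowest harmonic. Generically $j=1$.

For $El<1$ put $N_*=3j^2/\gamma$ and $\psi=\gamma\int_0^s(N-N_*)$. Then $3\langle q^2\rangle=J(s)e^{2\psi}$, where

$$
J=3\sum_pp^2|\hat\phi_p(0)|^2e^{-6(p^2-j^2)s}
$$

is nonincreasing and has a positive limit. Equations (6) become a Lotka–Volterra system, and direct differentiation gives

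$$
\frac d{ds}\left[\gamma(N-N_*\ln N)+Je^{2\psi}-2r_e\psi\right]=J'e^{2\psi}\le0 .
$$

The bracket tends to $+\infty$ as $|\psi|\to\infty$, uniformly in $N$ and $s$. Hence $\psi$ is bounded, which means that

$$
\lim_{\varepsilon\to0}\frac{\varepsilon^2}S\int_0^{S/\varepsilon^2}Nu\,dt
=\frac{N_0}{1-El}+O(1/S),\qquad
N_0=3j^2Pr\left(\frac{L_x}{L_z}\right)^2 . \tag{7}
$$

This is (1). The mean flux does not depend on $a_0$ or $r_e$. The Newtonian reference can therefore be either the solvent or a fluid with the total viscosity $\nu(1+\eta)$.

For $El\ge1$ we have $\langle q^2\rangle\le\langle\phi_0'^2\rangle e^{-6s}$, and therefore

$$
N(s)\ge N(0)\exp\left(2r_es-\langle\phi_0'^2\rangle\right). \tag{8}
$$

The plumes straighten and keep their linear growth rate, while the Newtonian flux remains bounded.

We now prove (5). As usual in the justification of amplitude equations [14], we construct an approximate solution and then bound its error. Constants $c,C>0$ may depend on $S$ and on the fixed data, but not on $\varepsilon$. Let $P$ project onto the $y$-independent harmonics $e^{inx}$ with $n=0,\pm1$, which we call slow. Let

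$$
\omega(t)=\varepsilon^2+e^{-c_0t},\qquad 0<c_0<\min(1/\lambda,1/\delta_0),
$$

so that $\int_0^{S/\varepsilon^2}\omega\,dt\le C$.

Set $a=\sqrt{2N}$, $\chi=x+\phi$ and $U=-\gamma N(\phi-\langle\phi\rangle)$. Define periodic functions $\Theta$ and $b_2$ of zero mean by

$$
\partial_Z\Theta=3(\langle q^2\rangle-q^2),\qquad
\partial_Z(ab_2+a^2q^2)=\partial_Z^2\Theta-\partial_s\Theta . \tag{9}
$$

With $b=a+\varepsilon^2b_2$ and $A=be^{i\phi}$, the plumes are

$$
\tilde{\mathbf u}=\big(\partial_z(b\cos\chi),\,0,\,b\sin\chi\big),\qquad
\tilde\theta=\tilde w-\varepsilon^2\,\mathrm{Im}\big[(r_eA+2\partial_Z^2A)e^{ix}\big].
$$

The approximate solution is

$$
\begin{aligned}
\mathbf u^a&=(1-e^{-t/\delta})\tilde{\mathbf u}+\varepsilon^2U\mathbf e_x,\qquad
\theta^a=\tilde\theta+\varepsilon\Theta,\\
\sigma^a&=\mathbb I+\alpha_1\Gamma(\mathbf e_\parallel\mathbf e_\perp+\mathbf e_\perp\mathbf e_\parallel)
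+\alpha_2\Gamma^2\mathbf e_\parallel\mathbf e_\parallel+\varepsilon^2\sigma_2 .
\end{aligned}\tag{10}
$$

Here $\Gamma=a\cos\chi$, $\mathbf e_\parallel=(-\varepsilon q,0,1)$ and $\mathbf e_\perp=(1,0,\varepsilon q)$. The functions $\alpha_i(t)$ start from zero and solve $\dot\alpha_1+\alpha_1/\lambda=1$ and $\dot\alpha_2+\alpha_2/\lambda=2\alpha_1$. They equal $\lambda$ and $2\lambda^2$ up to $O(e^{-c_0t})$.

The gradient of $\tilde{\mathbf u}$ is the simple shear $\Gamma\mathbf e_\parallel\mathbf e_\perp+O(\varepsilon^2)$, and $\tilde{\mathbf u}\cdot\nabla\chi=O(\varepsilon^3)$. Apart from terms in $e^{-t/\delta}$, the first three terms of $\sigma^a$ thus solve the stress equation with a residual $\varepsilon^2f_2(\chi,Z,s,t)+O(\varepsilon^3)$. We cancel $f_2$ by solving

$$
(\partial_t+1/\lambda)\sigma_2-M_0\sigma_2-\sigma_2M_0^T=-f_2,\qquad M_0=\Gamma\mathbf e_z\mathbf e_x,
$$

at fixed $\chi,Z,s$, with $\sigma_2=0$ at $t=0$. This system is triangular and damped, so $\sigma_2$ and its derivatives are bounded.

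The substitution $(\varepsilon,\chi)\to(-\varepsilon,\chi+\pi)$ acts on the construction as the reflection $z\to-z$, which reverses $\sigma_{xz}$. So $\sigma_{2,xz}$ contains only odd harmonics of $\chi$ and has zero horizontal mean. The two mean stresses are therefore

$$
\delta\,\overline{\tilde u_x\tilde w}=-\varepsilon^3\delta_0Nq+O(\varepsilon^5),\qquad
\frac\eta\lambda\,\overline{\sigma^a_{xz}}=-\varepsilon^3El\,\delta_0Nq+O(\varepsilon^3\omega). \tag{11}
$$

They enter the momentum equation with opposite signs, and by the choice of $U$ their difference is balanced by the viscous stress. This is the origin of the factor $1-El$.

In the fluctuating part of the momentum equation, the polymer force is $\eta\Delta\tilde{\mathbf u}+O(\varepsilon^2\omega)$. The terms $\delta\partial_t\tilde{\mathbf u}$ and $\delta\mathbf u^a\cdot\nabla\mathbf u^a$ are $O(\varepsilon^4)$. The start-up factor leaves $e^{-t/\delta}(1+\Delta)\tilde{\mathbf u}=O(\varepsilon^2\omega)$. The remaining terms are a gradient up to $O(\varepsilon^4)$, because $(1+\eta)\Delta^2\tilde w+R\partial_x^2\tilde\theta=O(\varepsilon^4)$. The mean vertical force is absorbed in the pressure.

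In the temperature equation, apart from terms in $e^{-t/\delta}$, the first harmonic of the residual has amplitude

$$
\varepsilon^2\left[\partial_sA+iUA+(\partial_Z\Theta-r_e)A-3\partial_Z^2A\right]+O(\varepsilon^4).
$$

This is $O(\varepsilon^4)$ by (6) and (9). Since $\tilde{\mathbf u}\cdot\nabla\tilde w=\partial_zb^2/2$, the term $\tilde{\mathbf u}\cdot\nabla\tilde\theta$ is $O(\varepsilon^3)$. It contains only the harmonics $0$ and $\pm2$. Its mean is $\varepsilon^3\partial_Z(ab_2+a^2q^2)+O(\varepsilon^5)$, which by (9) cancels $\varepsilon^3(\partial_s\Theta-\partial_Z^2\Theta)$.

The residuals of (10), together with their spatial derivatives, thus satisfy

$$
\begin{aligned}
\mathbf f_u&=O(\varepsilon^2\omega),&\overline{\mathbf f_u}&=O(\varepsilon^4\omega),\\
f_\theta,\,f_\sigma&=O(\varepsilon^3+e^{-t/\delta}),&Pf_\theta&=O(\varepsilon^4+e^{-t/\delta}).
\end{aligned}\tag{12}
$$

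Small residuals would be useless if the plumes had a fast secondary instability. The central step is to exclude one at every amplitude. In the absence of inertia and polymers, and at $R=1$, the velocity is $\mathbf B\theta$. For wavevector $(n,l,m)$ of modulus $\rho$,

$$
\mathbf B=(-nm,\,-lm,\,n^2+l^2)/\rho^4 .
$$

Put $W=a\sin\chi$. The leading linearized temperature operator is $\mathcal L-\mathcal T$, where

$$
\mathcal L=\Delta+B_z,\qquad
\mathcal T\theta=W\mathbf e_\parallel\cdot\nabla\theta+(\mathbf B\theta)\cdot\nabla W .
$$

For a field $\theta$ define

$$
X=\|\theta\|_0,\qquad D=\|(1-P)\theta\|_1+\|\partial_z\theta\|_0+\varepsilon X .
$$

*There is a time-independent Fourier multiplier $\mathcal C$, with $1/2\le\mathcal C\le C$, such that for $0\le s\le S$*

$$
\langle\mathcal C\theta\,(\mathcal L-\mathcal T)\theta\rangle\le-cD^2+C\varepsilon^2X^2 . \tag{13}
$$

To see this, note that the symbol of $-\mathcal L$ is at least $m^2$ on slow modes. On all other modes it is at least $c\rho^2$, because $L_y<L_x$, and for $|n|=2$ it exceeds $3$. Take first $\phi=0$. As for the Kolmogorov flow [15], only neighboring harmonics are coupled:

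$$
(\mathcal T\theta)_n=\frac{am}2\left[(1-d_{n-1})\theta_{n-1}-(1+d_{n+1})\theta_{n+1}\right],
$$

with $d_n=n/\rho^4$ and $d_0=0$. If $\mathcal C$ has symbol $c_n(l,m)$, the link $(n,n+1)$ contributes

$$
\frac{am}2\left[c_{n+1}(1-d_n)-c_n(1+d_{n+1})\right]\mathrm{Re}(\theta_n^*\theta_{n+1}) \tag{14}
$$

to $\langle\mathcal C\theta\,\mathcal T\theta\rangle$. Choose $c_n=1$ for $n=0$, $c_{-n}=c_n$, and

$$
c_{n+1}=c_n\,\frac{1+d_{n+1}}{1-d_n+\zeta_n},\qquad n\ge0 .
$$

Here $\zeta_n=0$ except at $(n,l)=(1,0)$, where it equals $\zeta=1/(1+\max a^2)$. The denominators are bounded away from zero, and $|d_n|+|\partial_md_n|\le C|n|^{-3}$. So the $c_n$ lie between $1/2$ and $C$ and are uniformly Lipschitz in $m$.

All the terms (14) now vanish, except those linking $n=\pm1$ to $n=\pm2$ at $l=0$. Since $c_2\le2c_1/\zeta$, each of these is at most

$$
\frac{a|m|}2\,\zeta c_2|\theta_1||\theta_2|\le\frac{\sqrt2}4\left(c_1m^2|\theta_1|^2+c_2|\theta_2|^2\right),
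$$

which is less than half the dissipation of the two modes.

For variable $\phi$, the links acquire factors $e^{\pm i\phi}$, and $\mathcal T$ acquires the term $\varepsilon q(\Gamma B_z-W\partial_x)$. Expanding $e^{i\phi(\varepsilon z)}$ in a Fourier series shows that its commutator with a Lipschitz multiplier has norm $O(\varepsilon)$. The links with at least one member outside the slow modes therefore give an additional error of at most $C\varepsilon XD$.

The links between slow modes cancel exactly. Write $P\theta=\bar\theta+\vartheta$, so that $\mathcal C\bar\theta=\bar\theta$ and $\mathcal C\vartheta=(1+B_z)\vartheta$. Both $W\mathbf e_\parallel$ and $\mathbf B\vartheta$ are solenoidal, so these links sum to

$$
\big\langle W\partial_z\bar\theta\,(1+B_z)\vartheta\big\rangle
+\big\langle\bar\theta\,\partial_z[W(1+B_z)\vartheta]\big\rangle=0 .
$$

Young's inequality applied to $C\varepsilon XD$ completes the proof of (13).

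We turn to the errors $\mathbf u'=\mathbf u-\mathbf u^a$, $\theta'=\theta-\theta^a$ and $\sigma'=\sigma-\sigma^a$. From now on $X$ and $D$ refer to $\theta'$. The volume averages of $\mathbf u'$ and $\theta'$ vanish at all times. Hence $\mathbf V=\overline{\mathbf u'}$ is horizontal and obeys $\varepsilon\|\mathbf V\|_0\le\|\partial_z\mathbf V\|_0$. It solves

$$
\delta\partial_t\mathbf V-\partial_z^2\mathbf V=\partial_z\boldsymbol\Pi-\overline{\mathbf f_u},\qquad
\Pi_i=\frac\eta\lambda\,\overline{\sigma'_{iz}}-\delta\,\overline{u_i^aw'+u_i'w}. \tag{15}
$$

Define

$$
F=\|\theta'\|_3^2+\|\sigma'\|_3^2+\delta\|\mathbf u'-\mathbf V\|_3^2+\|\mathbf V\|_3^2,\qquad
Q=\|\theta'\|_4+\|\mathbf u'\|_4+\|\sigma'\|_3 .
$$

Initially $F=O(\varepsilon^4)$. We work on the largest subinterval $[0,t_1]$ of $[0,S/\varepsilon^2]$ on which $F\le\varepsilon^3$. With averaged norms, the Sobolev and product inequalities lose a factor $\varepsilon^{-1/2}$. On this interval $\theta'$ and $\sigma'$ therefore act as $O(\varepsilon)$ coefficients in the nonlinear terms, and $\mathbf u'$ as an $O(1)$ coefficient.

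We first show that $X$ controls all these norms. For the stress we use the equivalent norm

$$
\|\sigma'\|_*^2=\sum_{|\alpha|\le3}\sum_{ij}\varrho^{\,\alpha_x+n_{ij}}\|\partial^\alpha\sigma'_{ij}\|_0^2,
$$

where $n_{ij}$ counts the indices equal to $z$. Up to $O(\varepsilon)$, stretching by $M_0$ and the commutators $[\partial^\alpha,W]\partial_z$ feed each term only from terms with a smaller exponent of $\varrho$. They contribute at most $C\sqrt\varrho\,\|\sigma'\|_*^2$, which relaxation absorbs for a small fixed $\varrho$. The $H^3$ energy estimates then read

$$
\begin{aligned}
\tfrac d{dt}\|\theta'\|_3^2+c\|\theta'\|_4^2&\le C\big(\|\theta'\|_3^2+\|\mathbf u'\|_3^2+\|\theta'\|_3\|f_\theta\|_3\big),\\
\tfrac d{dt}\|\sigma'\|_*^2+c\|\sigma'\|_3^2&\le C\big(\|\mathbf u'\|_4^2+\|\sigma'\|_3\|f_\sigma\|_3\big),\\
\delta\tfrac d{dt}\|\mathbf u'-\mathbf V\|_3^2+c\|\mathbf u'-\mathbf V\|_4^2&\le C\big(\|\theta'\|_3^2+\varepsilon^4Q^2+\varepsilon^4\omega^2\big),\\
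\tfrac d{dt}\|\mathbf V\|_3^2+c\|\mathbf V\|_4^2&\le C\big(\varepsilon^2Q^2+\varepsilon^4\omega^2\big).
\end{aligned}\tag{16}
$$

The last line is the estimate for (15), divided by $\delta$, with $\|\boldsymbol\Pi\|_3\le C\varepsilon^2Q$.

Add a large multiple of the last two lines to the first two, and interpolate $\|\theta'\|_3$ between $X$ and $\|\theta'\|_4$. For a quantity $\tilde F$ equivalent to $F$, this gives

$$
d\tilde F/dt+cQ^2\le C\big(X^2+\varepsilon^4\omega+e^{-t/\delta}\sqrt F\big).
$$

Since $F\le CQ^2$, it follows that

$$
\sup_{[0,t]}F\le C\Big(\varepsilon^4+\sup_{[0,t]}X^2\Big),\qquad
\varepsilon^2\int_0^tQ^2\le C\Big(\varepsilon^4+\varepsilon^2\int_0^tX^2\Big). \tag{17}
$$

Next we show that inertia and polymers feed back only weakly on $\theta'$. Let $Y$ stand for any nonnegative function with

$$
\int_0^tY^2\le C\Big(\varepsilon^4+\int_0^tD^2\Big)\quad\text{for all }t\le t_1 .
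$$

Examples are $D$, $\varepsilon^3$ and $\varepsilon^2\omega$, as well as $\varepsilon Q$ by (17) and $\|\mathbf V\|_4$ by (16). The class is preserved by time convolution with kernels of bounded integral.

The departure from the Stokes velocity, $\mathbf v=\mathbf u'-\mathbf V-\mathbf B\theta'$, has zero horizontal mean and is initially $O(\varepsilon^2)$. The source in the equation for $\delta\partial_t\mathbf v-\Delta\mathbf v$ consists of $-\delta\mathbf B\partial_t\theta'$, the residual, and terms proportional to $\delta$, $\eta$ or $R-1$. Its $H^2$ norm is at most $C\varepsilon^2(Q+\omega)$. Duhamel's formula and the form of $\mathbf B$ give

$$
\|\mathbf v\|_2\le C\varepsilon^2\omega+\varepsilon Y,\qquad
\|u_x'\|_2+\|u_y'\|_2+\|\partial_z\mathbf u'\|_1\le Y . \tag{18}
$$

Let $\sigma_0=\mathbb I+\alpha_1\Gamma(\mathbf e_x\mathbf e_z+\mathbf e_z\mathbf e_x)+\alpha_2\Gamma^2\mathbf e_z\mathbf e_z$ and $M'_{ij}=\partial_ju_i'$. Up to a remainder of size $Y+Ce^{-t/\delta}$ in $H^1$, the stress error obeys

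$$
(\partial_t+W\partial_z+1/\lambda)\sigma'=M_0\sigma'+\sigma'M_0^T+M'\sigma_0+\sigma_0M'^T-u_x'\partial_x\sigma_0,
$$

with zero initial value. This system is triangular and damped, and its response to $e^{-t/\delta}$ is $O(\varepsilon^2\omega)$. We use it three times, together with (18):

1. Differentiating in $z$ gives $\|\partial_z\sigma'\|_0\le Y$, because the $z$-derivatives of the coefficients are $O(\varepsilon)$.
2. The $xx$ component is driven only by $\nabla u_x'$, so $\|\sigma'_{xx}\|_0\le Y$.
3. In the horizontal average of the $xz$ component, every source contains $\partial_z\sigma'$, $\sigma'_{xx}$, $u_x'$, $\nabla u_x'$ or $\partial_zw'$, except for $\overline{\partial_xw'}$, which vanishes. So $\|\overline{\sigma'_{xz}}\|_0\le Y$.

Since $u_x^a=O(\varepsilon)$, we obtain $\|\Pi_x\|_0\le\varepsilon^2Y$. In (15), the response of $V_x$ to its initial value and to the residual is $O(\varepsilon^2\omega)$. Its response $V_\Pi$ to $\Pi_x$ satisfies $\int\|\partial_zV_\Pi\|_0^2\le\int\|\Pi_x\|_0^2$. Therefore

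$$
\|V_x\|_0\le C\varepsilon^2\omega+\varepsilon Y . \tag{19}
$$

We can now close the estimate. Since $\theta^a$ does not depend on $y$, the temperature error solves

$$
\partial_t\theta'=(\mathcal L-\mathcal T)\theta'+v_z-\mathbf v\cdot\nabla\theta^a-V_x\partial_x\theta^a-\mathbf u'\cdot\nabla\theta'-f_\theta
$$

up to a remainder of norm $C(\varepsilon^2Q+e^{-t/\delta})$. Both $\nabla\theta'$ and $\mathcal C\theta'$ are $O(\varepsilon)$ pointwise. Separating horizontal from vertical advection then gives

$$
|\langle\mathcal C\theta'\,\mathbf u'\cdot\nabla\theta'\rangle|\le C\varepsilon(XY+QD).
$$

With (12), (13), (18) and (19) we find

$$
\frac d{dt}\langle\theta'\mathcal C\theta'\rangle+cD^2\le
C\left[\varepsilon^2Q^2+\varepsilon XY+\varepsilon^6+X(\varepsilon^2\omega+e^{-t/\delta})\right].
$$

Integrate in time, use (17), and apply Young's inequality to $\varepsilon XY$ so that the resulting $\int D^2$ is absorbed on the left. For $X_*(t)=\sup_{[0,t]}X$ the result is

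$$
X_*^2\le C\varepsilon^4+C\varepsilon^2X_*+C\varepsilon^2\int_0^tX_*^2 .
$$

Gronwall's lemma gives $X_*\le C\varepsilon^2$, and (17) gives $F\le C\varepsilon^4$. For small $\varepsilon$ the level $F=\varepsilon^3$ is never reached, so the solution exists up to $S/\varepsilon^2$. Finally, $\|w'\|_0+\|\theta'\|_0=O(\varepsilon)$, which proves (5).

The same estimates identify $El$. After the initial transient, (10) gives the kinetic energy $K=N/2$ and the elastic energy $\Sigma=\eta\langle\mathrm{tr}\,\sigma-3\rangle/(2\delta\lambda)=El\,N/2$, both up to $O(\varepsilon)$. The law (1) can thus be written

$$
\frac{Nu_{VE}}{Nu_N}=\frac K{K-\Sigma}.
$$

The enhancement diverges at equipartition, a sharp form of the energy criterion proposed by Tabor and de Gennes for drag reduction [16]. The mean kinetic energy and temperature variance grow by the same factor as the heat flux. Increases of both were observed in Ref. [2].

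It remains to pass to an RT layer with a finite temperature jump $\theta_0$, in a column unbounded in $z$. In the units of (3) define

$$
Nu=\frac1{\theta_0}\int\overline{wT}\,dz,\qquad
h^2=\frac{24}{\theta_0}\int z\left(\overline T+\frac{\theta_0}2\,\mathrm{sgn}\,z\right)dz .
$$

For a linear profile, $h$ is the thickness of the layer. The averaged temperature equation gives the identity

$$
\frac{dh^2}{dt}=24\,(1+Nu). \tag{20}
$$

*Fix $S$ and a sufficiently small $\varepsilon$. There are RT initial conditions of arbitrarily large thickness $h_0$, the same for both fluids, with $\mathbf u=0$, $\sigma=\mathbb I$ and a temperature perturbation of size $O(1/h_0)$ relative to $\theta_0$, whose Nusselt number differs from that of (3)–(4) with $\xi=0$ by $O(h_0^{-1/2})$ for $t\le S/\varepsilon^2$.*

To construct them, connect the periodic solution to the state of rest through a family of $y$-independent periodic solutions labeled by $\mu$. For $0\le\mu\le1$, replace $\phi_0$ by $(1-\mu)\phi_0$ in (4) and in the definition of $\Theta_0$. The proof of (5) is uniform in $\mu$, so these solutions exist up to $S/\varepsilon^2$. For $1\le\mu\le2$, start from $\theta=(2-\mu)a_0\sin x$. These solutions are independent of $z$ and global, since $w$, $\theta$ and $\sigma_{xz}$ obey linear equations. The family is smooth on each of the two intervals.

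Let $\Lambda=\theta_0^{1/2}$. Take a monotone background profile that has slope $-1$ in its core and is rounded off to $\pm\theta_0/2$ over lengths $\Lambda$. Then $h_0/\theta_0\to1$ as $\theta_0\to\infty$. Let $\mu(z)$ vanish in most of the core and rise to $2$ across a zone of length $\Lambda$ at each end of it, with plateaus at $\mu=1$ and $\mu=2$.

Insert $\mu(z)$ into the stream function, $\theta$, $\sigma$ and the pressure of the family, and add the background and its hydrostatic pressure. The resulting flow is incompressible. It solves the equations of motion up to a residual that is $O(1/\Lambda)$, with its derivatives, and is supported on a length $O(\Lambda)$. The ordinary, unaveraged $H^3$ norm of the residual is therefore $O(\Lambda^{-1/2})$.

The constants in the $H^3$ energy estimate for the difference from the exact solution involve only pointwise bounds on the approximate $\mathbf u$, $\sigma$, $\nabla T$ and their derivatives. They are independent of $h_0$. By Gronwall's lemma, the exact solution with the same initial value stays within $O(\Lambda^{-1/2})$ on the fixed time interval. This difference and the end zones change $\int\overline{wT}\,dz$ by $O(h_0^{1/2})$, which proves the claim.

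Combining it with (7) and (20), and letting $h_0\to\infty$, $\varepsilon\to0$ and $S\to\infty$ in that order, we recover (1) for the RT layer and obtain

$$
\frac{h_{VE}-h_0}{h_N-h_0}\longrightarrow\frac{1+N_0/(1-El)}{1+N_0}. \tag{21}
$$

Both ratios diverge as $El\to1$. Any prescribed enhancement of the heat flux and of the growth of the layer is therefore exceeded at finite parameter values, with $\eta$ as small as desired. By continuous dependence on the data, it persists under sufficiently small three-dimensional perturbations.

In summary, polymer enhancement of heat transport is a provable consequence of the Boussinesq–Oldroyd-B equations, and no constant bounds it. The result has definite limits:

- It concerns prepared plumes in a narrow periodic column. Their Péclet number is arbitrary, but their Reynolds number is small. Wider domains admit further secondary instabilities [17].
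- It holds over long but finite times, during which the RT layer widens by a small fraction of its initial thickness. We have not estimated how small $\varepsilon$ must be.
- The Oldroyd-B model ignores finite extensibility, which we expect to limit the growth (8) in real solutions.

Whether the ratio $\Sigma/K$ also governs the enhancement in developed RT turbulence remains open, and could be tested in simulations such as those of Refs. [2,3].

---

[1] B. A. Toms, Proc. 1st Int. Congress on Rheology **2**, 135 (1949); R. Benzi and E. S. C. Ching, Annu. Rev. Condens. Matter Phys. **9**, 163 (2018).

[2] G. Boffetta, A. Mazzino, S. Musacchio and L. Vozella, Phys. Rev. Lett. **104**, 184501 (2010).

[3] G. Boffetta, A. Mazzino and S. Musacchio, Phys. Rev. E **83**, 056318 (2011).

[4] R. Benzi, E. S. C. Ching and E. De Angelis, Phys. Rev. Lett. **104**, 024502 (2010).

[5] G. Ahlers and A. Nikolaenko, Phys. Rev. Lett. **104**, 034503 (2010).

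[6] G. Li, L. Zhu and R. R. Kerswell, arXiv:2605.06657 (2026).

[7] G. Boffetta, A. Mazzino, S. Musacchio and L. Vozella, J. Fluid Mech. **643**, 127 (2010).

[8] G. Boffetta, A. Celani, A. Mazzino, A. Puliafito and M. Vergassola, J. Fluid Mech. **523**, 161 (2005); A. Bistagnino *et al.*, J. Fluid Mech. **590**, 61 (2007).

[9] E. Calzavarini *et al.*, Phys. Rev. E **73**, 035301(R) (2006).

[10] J. Y. Holyer, J. Fluid Mech. **147**, 169 (1984); L. N. Howard and R. Krishnamurti, J. Fluid Mech. **170**, 385 (1986); D. Goluskin, H. Johnston, G. R. Flierl and E. A. Spiegel, J. Fluid Mech. **759**, 360 (2014); C. Liu, K. Julien and E. Knobloch, arXiv:2207.08029 (2022).

[11] J. Azaiez and G. M. Homsy, with an appendix by E. J. Hinch, J. Fluid Mech. **268**, 37 (1994); J. M. Rallison and E. J. Hinch, J. Fluid Mech. **288**, 311 (1995).

[12] S. M. Tobias, P. H. Diamond and D. W. Hughes, Astrophys. J. **667**, L113 (2007).

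[13] C. Guillopé and J.-C. Saut, Nonlinear Anal. **15**, 849 (1990); J.-Y. Chemin and N. Masmoudi, SIAM J. Math. Anal. **33**, 84 (2001).

[14] P. Kirrmann, G. Schneider and A. Mielke, Proc. R. Soc. Edinburgh A **122**, 85 (1992).

[15] L. D. Meshalkin and Ya. G. Sinai, J. Appl. Math. Mech. **25**, 1700 (1961).

[16] M. Tabor and P. G. de Gennes, Europhys. Lett. **2**, 519 (1986).

[17] For the related problem of salt fingers, see T. Radko, J. Fluid Mech. **645**, 121 (2010); J.-H. Xie, B. Miquel, K. Julien and E. Knobloch, arXiv:1612.08775 (2016).
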